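# Superposition Coding with Artificial Noise Minimizes the Secrecy Outage Probability of High-Rate NOMA in Large-Scale Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multiple-antenna base station (BS) sends confidential messages to $K$ non-orthogonal multiple access (NOMA) users that share one beam. Rayleigh-faded eavesdroppers form a Poisson process, and the BS does not know their channels. The secrecy outage probability (SOP) of such networks has so far been evaluated for particular schemes. We minimize it over all codes. Gaussian superposition coding with isotropic artificial noise (AN) is shown to be exactly optimal when two conditions hold: 1) the rate of the weakest user exceeds an absolute constant plus the logarithm of the ratio of the extreme user gains; and 2) the power is at least four times that needed without secrecy. The minimum SOP is then an explicit expression optimized over one power split. The converse rests on an area theorem, which states that no code hides its messages from a larger planar set of eavesdropper gains than the Gaussian scheme does. We also bound the minimum SOP at all rates and show that a rate threshold is necessary.

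## I. Introduction

NOMA serves several users in one resource block by superposing their signals. Since the superposition also reaches unintended receivers, it is natural to protect it by wiretap coding [1]. When the eavesdroppers' channels are unknown, the usual further protection is the AN of Goel and Negi [2], which is radiated in the null space of the legitimate channel.

The performance of AN has been studied extensively. Zhou and McKay [3] optimized its power in fading channels. Gerbracht *et al.* [4] and Zhang *et al.* [5] designed AN-aided beamformers under outage criteria. Liu *et al.* [6] combined NOMA, AN and a protected zone, derived the SOP against Poisson eavesdroppers, and left the optimal power sharing between users open. Each of these works fixes a family of Gaussian schemes.

Converse results are scarcer. Khisti and Wornell [7] proved asymptotic guarantees for AN. Bagherikaram *et al.* [8] and Ekrem and Ulukus [9] found the secrecy capacity region of the Gaussian broadcast channel with a known eavesdropper. Schaefer and Loyka [10] solved compound models in which a single worst-case eavesdropper determines the capacity. Recently, Leroy *et al.* [11] showed that Gaussian inputs minimize the SOP when there is one transmit antenna, or when the legitimate channel is less noisy in every realization. The optimal inputs in [11] contain no AN. Gaussian optimality cannot be taken for granted, since Li *et al.* [12] found fast-fading wiretap channels on which discrete inputs do better.

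### A. Motivation and Contribution

The question behind [2]–[6] is how small the SOP can be made. A code might replace AN by structured interference that depends on the messages. It might also favor some eavesdropper directions over others, because the outage criterion lets the code choose the channels on which it fails. To our knowledge, no matching converse was known, even for one user. Our contributions are as follows.

- We bound the minimum SOP from both sides, for all rates and any number of users in a beam (Theorem 1).
- At high rates, we bound the area of the set of eavesdropper gains against which an arbitrary code is secure (Theorem 2). No symmetry or regularity of this set is assumed.
- We deduce the exact minimum SOP and the optimal power of every NOMA layer (Theorem 3). For one user, this proves that the scheme of Goel and Negi is outage-optimal among all codes at high rates.

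The users' channel vectors are assumed collinear, which is no restriction when $K=1$. We have not optimized the constant in the rate threshold, and the value produced by the proof is far above practical rates. Theorem 1 covers those rates with a small gap.

### B. Organization

Section II gives the model and the bounds valid at all rates. Section III proves exact optimality. Section IV contains numerical examples, and Section V concludes. The longer proofs are in the appendices.

## II. Physical Layer Security in Random Wireless Networks with Arbitrary Codes

The BS has $N_A\ge2$ antennas and average power $P$. It knows the collinear channels of $K$ single-antenna users. Over a block of length $n$, let $X\in\mathbb C^n$ be the transmitted component along their beam, and let $X_\perp$ contain the other $N_A-1$ components. After scaling, user $k$ receives
$$Y_k=X+N_{\nu_k},\qquad \nu_1>\dots>\nu_K>0,$$
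where $N_s$ is white circular Gaussian noise of variance $s$. Users with equal gains can be merged.

As in [6], non-colluding single-antenna eavesdroppers (Eves) form a Poisson process of density $\lambda_e$ outside a disc of radius $r_p\ge0$ around the BS. An Eve at distance $r$ has an independent channel $g=(g_1,g_\perp)\sim\mathcal{CN}(0,r^{-\alpha}I)$, where $\alpha>2$. This channel is constant over the block and known to her. She receives
$$Z_g=g_1X+g_\perp X_\perp+N_1 .$$

We identify $\mathbb C^n$ with $\mathbb R^{2n}$, scaled so that $N_s$ has variance $s$ per real coordinate. Each occurrence of $N_s$ is a fresh independent copy. Entropies, informations and divergences are measured in nats and **divided by $n$**. We write $\|V\|^2=\mathbb E|V|^2/(2n)$ and normalize inner products and the squared Wasserstein distance $W_2^2$ in the same way. Thus $h(N_s)=\log(2\pi es)$.

A *code* is a sequence of arbitrary stochastic encoders and decoders for independent uniform messages $M_1,\dots,M_K$. It meets the power constraint, its rates tend to $R_1,\dots,R_K>0$, and its error probabilities tend to zero. Put $U_k=(M_1,\dots,M_k)$.

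The channel $g$ is *secure* if $I(U_K;Z_g)\to0$. Equivalently, each message stays hidden from an Eve who is given all the others. The SOP is the probability that some Eve has a channel that is not secure. Its infimum over all codes is denoted by $P_{\rm out}^*$.

Define
$$P_k=e^{R_1+\dots+R_{k-1}}(e^{R_k}-1)\nu_k,\qquad P_0=\sum_{k=1}^KP_k .$$
Then $P_0$ is the power needed without secrecy, and we assume $P>P_0$. With $\delta=2/\alpha$, let
$$\Phi(p,q)=1-\exp\!\left[-\pi\lambda_e\delta q^\delta\,\Gamma\!\Big(\delta,\frac{r_p^\alpha}{q}\Big)\Big(1+\frac{P-p}{(N_A-1)q}\Big)^{-(N_A-1)}\right],\tag{1}$$
where $\Gamma(\cdot,\cdot)$ is the upper incomplete Gamma function.

### A. Secure Sets

For $p>P_0$, let $q=q(p)$ be the root in $(\nu_1,\infty)$ of
$$\frac{pq}{p+q}=\sum_{k=1}^K\frac{P_k\,q}{q-\nu_k}.\tag{2}$$
The root is unique, because the left side increases to $p$ while the right side decreases from infinity to $P_0$. Set
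$$D_K=0,\qquad D_{k-1}=e^{R_k}D_k+\frac{(e^{R_k}-1)\nu_kq}{q-\nu_k},\qquad \kappa_k=\frac{qD_k}{q-D_k}.$$
By (2), $p=\kappa_0>\dots>\kappa_K=0$. Substitution gives
$$R_k=T_k-L_k(q)+L_{k-1}(q),\quad T_k=\log\frac{\kappa_{k-1}+\nu_k}{\kappa_k+\nu_k},\quad L_k(s)=\log\frac{p+s}{\kappa_k+s}.\tag{3}$$

**Lemma 1.** *For $P_0<p\le P$, we have $P_{\rm out}^*\le\Phi(p,q(p))$.*

*Proof.* By [9], Gaussian superposition wiretap coding with layer powers $\kappa_{k-1}-\kappa_k$ approaches the rates (3) with joint secrecy against $X+N_q$. Hence, for any $q'>q$, the rates $R_k$ are achievable against $X+N_{q'}$. Fill $X_\perp$ with independent isotropic Gaussian AN of total power $P-p$. Then $Z_g$ is a degraded version of $X+N_{q'}$ whenever
$$q'|g_1|^2\le1+|g_\perp|^2(P-p)/(N_A-1).$$
At distance $r$, this fails with probability
$$e^{-r^\alpha/q'}\Big(1+\frac{P-p}{(N_A-1)q'}\Big)^{-(N_A-1)}.$$
The Poisson void probability bounds the SOP by $\Phi(p,q')$. Let $q'\downarrow q$. ∎

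Now consider an arbitrary code. Pass to a subsequence along which the input second-moment matrix converges, which can only enlarge the set of secure channels. Let $p$ be the limiting power of $X$ and $\Sigma_\perp$ the limiting matrix of $X_\perp$, so that $\operatorname{tr}\Sigma_\perp\le P-p$. For fixed $g_\perp$, linear regression on $X$ gives
$$Z_g=zX+W_0,\qquad z=g_1+z_0,\qquad \|W_0\|^2\to Q\le1+g_\perp\Sigma_\perp g_\perp^\dagger .\tag{4}$$
Here $z_0$ and $W_0$ do not depend on $g_1$, and the complex correlation of $W_0$ with $X$ tends to zero. Let $\mathcal S(g_\perp)\subset\mathbb C$ be the set of secure values of $z$.

**Lemma 2.** *If $\mathcal S(g_\perp)$ has area at most $\pi Q/s$ for every $g_\perp$, then the SOP is at least $\Phi(p,s)$.*

*Proof.* Among sets of a given area, a centered disc has the largest circular Gaussian measure. An Eve at distance $r$ is therefore insecure with probability at least
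$$\mathbb E\,e^{-r^\alpha Q/s}\ge e^{-r^\alpha/s}\det(I+\Sigma_\perp/s)^{-1}.$$
Bound the determinant by the arithmetic–geometric mean inequality and integrate over the Poisson process. ∎

The next lemma combines a genie argument in the manner of Sato [13] with the converse of Bergmans [14].

**Lemma 3.** *Every $z\in\mathcal S(g_\perp)$ satisfies $|z|^2/Q\le1/P_0-1/p$.*

*Proof.* Put $B_k(s)=(2\pi e)^{-1}\exp h(X+N_s|U_k,Z_g)-s$. This is nonnegative, and it is nondecreasing in $s$ by the conditional entropy power inequality. Fano's inequality and secrecy give $R_k\le I(M_k;Y_k|U_{k-1},Z_g)+o(1)$, that is,
$$B_{k-1}(\nu_k)+\nu_k\ge e^{R_k-o(1)}\big(B_k(\nu_k)+\nu_k\big).$$
Iterating yields $B_0(\nu_1)\ge P_0-o(1)$. On the other hand, $B_0(\nu_1)$ is at most the error of the best linear estimate of $X$ from $Z_g$. That error tends to $(1/p+|z|^2/Q)^{-1}$. ∎

### B. Secrecy Outage Probability

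**Theorem 1.** *Let $q_0(p)=(1/P_0-1/p)^{-1}$. At all rates,*
$$\min_{P_0<p\le P}\Phi(p,q_0(p))\le P_{\rm out}^*\le\min_{P_0<p\le P}\Phi(p,q(p)).\tag{5}$$

*Proof.* Combine Lemmas 1–3. If $p\le P_0$, the secure sets have zero area and the SOP is one. ∎

**Remark 1.** The two bounds never coincide at finite rates. For one user, $q_0(p)=(1-e^{-R_1})q(p)$. Lemma 3 alone therefore cannot decide whether AN is optimal.

## III. Optimality of Superposition Coding with Artificial Noise

We close the gap in (5) by examining pairs of secure points on opposite rays from $z=0$. A code can adapt its interference to one of the two corresponding Eves, but we show that it then loses at least as much against the other.

### A. New Information Inequalities

All random vectors below have finite second moments. The symbols $\lesssim$ and $O(\cdot)$ hide absolute constants. We write
$$D_s(V|\Xi)=\mathbb E\,D\big(P_{V|\Xi}\,\|\,\mathcal N(0,sI)\big),\qquad \mathcal W_s(V|\Xi)=\mathbb E\,W_2^2\big(P_{V|\Xi},\mathcal N(0,sI)\big).$$
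Both quantities decrease when conditioning is removed. Talagrand's inequality reads $\mathcal W_s\le sD_s$. We also use de Bruijn's identity and the Gaussian Poincaré and logarithmic Sobolev inequalities [15].

**Lemma 4.**

*(i) For any laws $\pi,\pi',\pi''$,*
$$D(\pi*N_s\,\|\,\pi''*N_s)\le D(\pi'\|\pi'')+W_2^2(\pi,\pi')/s .$$

*(ii) If $X'$ is drawn from the posterior of $X$ given $X+N_s$, then*
$$I(X;X')+\|X-X'\|^2/(4s)\le I(X;X+N_s).$$

*(iii) For any pair $(C,J)$, any $p'\ge0$ and $0<\sigma<v$,*
$$D_{p'+v}(J)\le D_{p'+\sigma}(C+N_\sigma)+\frac{v}{v-\sigma}D_v(J-C|C).$$

*Proof.* See Appendix A. ∎

Part (i) is the shifted composition inequality [16], and part (ii) is close to the pairwise-distance bounds of [17]. The next lemma inserts an auxiliary observation, as in Ozarow [18] and Gohari and Nair [19].

**Lemma 5.** *Let $C$ be a function of $\Xi$, and let $V,A$ be random vectors. For $p',q'>0$ and $0<\eta<1$, put*
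$$v=\eta q',\qquad J=(1-\eta)V+\eta A+N_{(1-\eta)v}.$$
*Let $\varphi$ denote densities in the reference model where $V=C$, and where $C$ and $A-C$ are independent centered Gaussian vectors of variances $p'$ and $q'$. Set*
$$a=D_v(J-C|\Xi),\qquad b=\mathbb E\,D(P_{J|A}\|\varphi_{J|A}),\qquad d=D_{p'+v}(J).$$
*Then*
$$I(\Xi;A)\ge\log\frac{p'+q'}{q'}+\frac{\|A\|^2}{p'+q'}-\frac{\|A-C\|^2}{q'}+a+b-d-\frac{\|V-C\|^2}{v}.$$

*Proof.* See Appendix A. ∎

**Lemma 6.** *Let $(X,W)$ be arbitrary, $p\ge q/5$ and $0<\nu\le q/12$. Let $A_\pm=X+\beta_\pm W$, where $\beta_-<0<\beta_+$ and $\beta_\pm^2\in[2/3,2]$. Define $J_\pm,b_\pm,d_\pm$ as in Lemma 5 with $V=X$, $A=A_\pm$, $p'=p$, $q'=\beta_\pm^2q$ and $\eta=1/60$. Then*
$$d_\pm\le D_{p+\nu}(X+N_\nu)+O(b_++b_-).$$

*Proof.* See Appendix B. ∎

An arbitrary code need not have superposition layers. The following lemma extracts a cloud center from it. Related decompositions into nearly Gaussian components are discussed by Eldan *et al.* [20] and Tan [21]. Our proof uses convex envelopes [22].

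**Lemma 7.** *Let $U$ be finite, $0\le\kappa<t$ and $\kappa+q\ge320t$. The function*
$$F(x)=h(X+N_{1/x-\kappa}|U)-\log(2\pi e/x),\qquad 0<x<1/\kappa,$$
*is concave. Let $\Delta$ be the value at $1/(\kappa+q)$ of the affine function that agrees with $F$ at $1/(2t)$ and $1/t$. For every $\varepsilon>0$, there are $m\ge0$ and a vector $C$, generated from $(X,U)$ with fresh randomness, such that:*

*(a) $I(C;X|U)+\dfrac{\|X-C\|^2-\kappa}{\kappa+q}+m\le\Delta+\varepsilon$;*

*(b) $\mathcal W_{2t}(X-C+N_{2t-\kappa}|C)\lesssim tm$;*

*(c) $I(C;X|U,X')\lesssim m+\|X-X'\|^2/t$ whenever $C-(X,U)-X'$ is a Markov chain.*

*Proof.* See Appendix C. ∎

Return to $p>P_0$ and $q=q(p)$. Put $t=\kappa_1+\nu_1$ and $\theta=t/q$. By (3), $e^{R_1}\le(t+q)/t$, so
$$\theta\le1/(e^{R_1}-1).\tag{6}$$
Define weights by
$$\mu_1=1,\qquad \frac{\mu_{k+1}}{\mu_k}=\frac{(q-\nu_k)(\kappa_k+\nu_{k+1})}{(q-\nu_{k+1})(\kappa_k+\nu_k)}\quad(k<K),\qquad \mu_{K+1}=0 .$$
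The differences $w_k=\mu_k-\mu_{k+1}$ are positive and sum to one. Telescoping gives
$$\mu_K\ge(1-\theta)\,\nu_K/\nu_1.\tag{7}$$
For $\tau_\pm\in[1/2,3/2]$, let
$$\beta_\pm=\pm\tau_\pm^{-1/2},\quad q_\pm=\frac q{\tau_\pm},\quad \lambda_\pm=\frac{\tau_\pm^2}{\tau_+^2+\tau_-^2},\quad \iota^2=(\tau_+-1)^2+(\tau_--1)^2 .$$

**Proposition 1.** *There are absolute constants $c_0,c_1>0$ with the following property. Suppose that $p\ge q/5$ and $\theta\le c_0\mu_K$. Take any sequence of joint laws of $(U_K,X,W)$ with $\|X\|^2\to p$, $\|W\|^2\to q$ and $\langle X,W\rangle\to0$. With $A_\pm=X+\beta_\pm W$,*
$$\begin{aligned}&\sum_k\mu_kI(M_k;Y_k|U_{k-1})-\sum_{k,\pm}w_k\lambda_\pm I(U_k;A_\pm)\\&\qquad\le\sum_k\mu_kT_k-\sum_{k,\pm}w_k\lambda_\pm L_k(q_\pm)+\frac{c_1\theta}{\mu_K}\iota^2+o(1).\end{aligned}\tag{8}$$

*Proof.* See Appendix D. ∎

### B. Secrecy Outage Probability

**Theorem 2.** *There is an absolute constant $R_0$ such that, if*
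$$R_1\ge R_0+\log(\nu_1/\nu_K),\tag{9}$$
*then every code with $p\ge5P_0/4$ satisfies*
$$\operatorname{area}\mathcal S(g_\perp)\le\pi Q/q(p)\qquad\text{for all }g_\perp .$$

*Proof.* By (6) and (7), we can choose $R_0$ so that $\theta\le1/100$, $\theta\le c_0\mu_K$ and $c_1\theta/\mu_K<1/32$ for every $p>P_0$. Equation (2) gives
$$(1-\theta)/P_0\le1/p+1/q.\tag{10}$$
Hence $p\ge q/5$. For a secure point $z$, put $\tau=q|z|^2/Q$. Lemma 3 and (10) give
$$\tau\le1+\frac{\theta}{1-\theta}\Big(1+\frac qp\Big)\le\frac32 .$$

We claim that any two secure points $z_\pm=\pm|z_\pm|e^{i\psi}$ satisfy $\tau_++\tau_-\le2$. Suppose not. Then $\tau_\pm\in[1/2,3/2]$ and $\iota>0$. With $W=e^{-i\psi}\sqrt{q/Q}\,W_0$, the two Eves observe multiples of $A_\pm=X+\beta_\pm W$. Hence $I(U_k;A_\pm)\to0$ for all $k$.

By (3), $\sum_k\mu_kR_k=\sum_k\mu_kT_k-\sum_kw_kL_k(q)$. Fano's inequality and (8) therefore imply
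$$\sum_{k,\pm}w_k\lambda_\pm\big[L_k(q_\pm)-L_k(q)\big]\le\frac{c_1\theta}{\mu_K}\iota^2<\frac{\iota^2}{32}.\tag{11}$$
Each $L_k$ is convex. Since $\kappa_k\le q/100$ and $p\ge q/5$,
$$-qL_k'(q)=\frac{q(p-\kappa_k)}{(p+q)(\kappa_k+q)}\ge\frac17 .$$
Moreover,
$$\sum_\pm\lambda_\pm\Big(1-\frac1{\tau_\pm}\Big)=\frac{\tau_++\tau_--2+\iota^2}{\tau_+^2+\tau_-^2}\ge\frac{2\iota^2}9 .$$
The left side of (11) is thus at least $2\iota^2/63$. This contradiction proves the claim.

Let $\tau(\psi)$ be the supremum of $\tau$ over the secure points on the ray of angle $\psi$, or zero if there are none. The claim and the bound $\tau\le3/2$ show that $\tau(\psi)+\tau(\psi+\pi)\le2$. Integration in polar coordinates bounds the area by $\pi Q/q$. ∎

**Theorem 3.** *If (9) holds and $P\ge4P_0$, then*
$$\boxed{\,P_{\rm out}^*=\min_{P_0<p\le P}\Phi\big(p,q(p)\big).\,}\tag{12}$$
*The minimum is approached by Gaussian superposition coding with layer powers $\kappa_{k-1}-\kappa_k$ and isotropic null-space AN of power $P-p$.*

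*Proof.* Achievability is Lemma 1. If a code has $p\ge5P_0/4$, then Theorem 2 and Lemma 2 show that its SOP is at least $\Phi(p,q(p))$.

If $p<5P_0/4$, Lemma 3 bounds the area by $\pi Q/(5P_0)$. The SOP is then at least $\Phi(p,5P_0)\ge\Phi(0,5P_0)$. By (10), $q(2P_0)\le5P_0/2$, and hence
$$\frac{P-2P_0}{q(2P_0)}\ge\frac{P}{5P_0}.$$
The factor $q^\delta\Gamma(\delta,r_p^\alpha/q)$ in (1) increases with $q$. Therefore $\Phi(0,5P_0)\ge\Phi(2P_0,q(2P_0))$. ∎

**Corollary 1.** *For one user with any nonzero channel vector, $R_1\ge R_0$ and $P\ge4P_0$, the minimum SOP is (12) with*
$$P_0=(e^{R_1}-1)\nu_1,\qquad q(p)=\frac{e^{R_1}\nu_1p}{p-P_0}.$$

*Proof.* Solve (2) for $K=1$. ∎

**Remark 2.** The constant $R_0$ does not depend on $K$, $N_A$, $P$, $\alpha$, $\lambda_e$ or $r_p$. Only the weakest user's rate is required to be large.

**Remark 3.** The scheme that dominates a given code in the proof does not depend on the Eves' distances. The same family of schemes is therefore optimal for any radial intensity of Eves, and for a single Rayleigh-faded Eve.

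## IV. Numerical Results

We first illustrate the gap in Theorem 1 at moderate rates. Take $K=2$, $\nu_1=1$, $\nu_2=1/4$, equal rates and $p=2P_0$. The two bounds differ only in the second argument of $\Phi$, which is listed below.

| Rate per user (bits) | $P_0$ | $q_0(p)$ | $q(p)$ |
|---|---|---|---|
| 1 | 1.5 | 3 | 4.56 |
| 2 | 6 | 12 | 13.27 |
| 3 | 21 | 42 | 43.01 |
| 4 | 75 | 150 | 150.80 |

Next we show that (12) fails at low rates. Take $K=1$, $\nu_1=1$, $N_A=2$, $r_p=0$, $R_1=0.05$ nats and $P=5>4P_0$. The exponent in (1) is a fixed multiple of
$$\frac{q^\delta}{1+(P-p)/q}.$$
This is at least $1/6$ for every $p$, because $q>1$. Now transmit during only one twentieth of the block, at rate 1 nat with power 100 and $p=10$. Then $q=10e/(11-e)<3.29$, and the same quantity is below $0.12$. On–off transmission thus beats (12), so some rate threshold is necessary.

## V. Conclusions

We have minimized the SOP of a single-beam NOMA downlink over all codes in a Poisson field of eavesdroppers. At high rates, Gaussian superposition coding with isotropic AN is exactly optimal, and (2) determines the power sharing among the users. The smallest valid rate threshold, the optimal scheme below it, and the case of non-collinear users remain open.

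## Appendix A: Proofs of Lemmas 4 and 5

*Lemma 4(i).* Couple $V\sim\pi$ and $V'\sim\pi'$ optimally, and let $V''\sim\pi''$. By the chain rule and convexity, the divergence of $(V',V+N_s)$ from $(V'',V''+N_s)$ is at most $D(\pi'\|\pi'')+\|V-V'\|^2/s$. Discard the first coordinate.

*Lemma 4(ii).* Let $Y=X+N_s$. The pairs $(X,Y)$ and $(X',Y)$ have the same law. Thus $h(Y|X')=\log(2\pi es)$, and
$$\|Y-(X+X')/2\|^2=s-\|X-X'\|^2/4 .$$
The maximum entropy bound gives
$$I(X;Y)-I(X;X')=h(Y|X')-h(Y|X,X')\ge-\log\Big(1-\frac{\|X-X'\|^2}{4s}\Big)\ge\frac{\|X-X'\|^2}{4s}.$$

*Lemma 4(iii).* We use Föllmer's representation [23]. It states that $D_v(V)$ is the minimum of $\int_0^v\|u_s\|^2ds$ over Brownian motions $B$ and adapted drifts $u$ for which $B_v+\int_0^vu_s\,ds$ has the law of $V$.

Represent $J-C$ optimally in this way, conditionally on $C$. Put $\gamma=1-\sigma/v$, and define $\tilde u_s=u_{(s-\sigma)/\gamma}/\gamma$ for $s\in[\sigma,v]$. This drift is adapted because $(s-\sigma)/\gamma\le s$. It has the same integral as $u$, and $1/\gamma$ times its energy. Applying the representation after time $\sigma$ gives
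$$D_{v-\sigma}(J-C-B_\sigma\,|\,C+B_\sigma)\le D_v(J-C|C)/\gamma .$$
Apply the chain rule to the pair $(C+B_\sigma,\,J-C-B_\sigma)$, and then data processing to its sum. ∎

*Lemma 5.* We have
$$I(\Xi;A)\ge I(\Xi;J)-I(\Xi;J|A)\ge h(J)-h(J|\Xi)-h(J|A)+h(N_{(1-\eta)v}).$$
These four entropies equal, respectively,
$$-\mathbb E\log\varphi(J)-d,\qquad -\mathbb E\log\varphi(J|C)-a,\qquad -\mathbb E\log\varphi(J|A)-b,$$
$$-\mathbb E\log\varphi(J|C,A)-(1-\eta)\|V-C\|^2/v,$$
with the expectations divided by $n$. In the reference model, $C-J-A$ is a Markov chain. Bayes' rule then gives
$$\frac{\varphi(J|C)\,\varphi(J|A)}{\varphi(J)\,\varphi(J|C,A)}=\frac{\varphi(A|C)}{\varphi(A)}.$$
Substituting the Gaussian densities proves the lemma. ∎

## Appendix B: Proof of Lemma 6

In this appendix, $D(\cdot)$ and $D(\cdot|\cdot)$ are divergences from the reference model in which $X$ and $W$ are independent centered Gaussian vectors of variances $p$ and $q$. We omit the sign where it is fixed.

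*Step 1: passing to a noisier observation.* With an independent Brownian bridge $B$ on $[0,\beta^2q]$, write
$$J=X+\eta\beta W+B_{\eta\beta^2q},\qquad J'=X+\tfrac12\beta W+B_{\beta^2q/2}.$$
In the reference model, $J-J'-A$ is a Markov chain. The law of $J'$ given $(J,A)$ is the same in both models. Hence
$$d\le D(J')+D(J|J')\le D(J')+D(J|J',A)\le D(J')+D(J,J'|A)=D(J')+b .$$

Let $\tilde X=X+N'$ and $\tilde W=W+N''$, with independent Gaussian noises of variances $q/12$ and $q/2$. Since $q/12+\beta^2q/8\le\beta^2q/4$, the vector $J'$ is distributed as $\tilde X+\beta\tilde W/2$ plus independent noise. Therefore
$$d\le D_{p+\nu}(X+N_\nu)+D(\tilde W|\tilde X)+b.\tag{B.1}$$

*Step 2: relative scores.* Suppose that the reference law of $V$, given some side information, has mean $\bar V$ and variance $v$. Let $N$ be independent Gaussian noise of variance $s$. By Tweedie's formula, the gradient of the conditional log-density ratio of $V+N$ is
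$$\frac v{v+s}\,\mathbb E\Big[\frac{V-\bar V}v-\frac Ns\,\Big|\,V+N,\ \text{side information}\Big].\tag{B.2}$$
Put
$$u=\mathbb E[W/q-2N''/q\,|\,\tilde X,\tilde W],\qquad u'=\mathbb E[X/p-12N'/q\,|\,\tilde X,\tilde W].$$
The logarithmic Sobolev inequality and (B.2) give $D(\tilde W|\tilde X)\le q\|u\|^2$.

*Step 3: using both signs.* Given $A$, observing $J$ is equivalent to observing $W+N_{q/59}$. The reference conditional variance of $W$ is $v=pq/(p+\beta^2q)\ge q/11$, and $(W-\bar W)/v=W/q-\beta X/p$. For noise $N$ of variance $s$, define
$$u_s=\mathbb E[W/q-\beta X/p-N/s\,|\,A,W+N].$$
De Bruijn's identity and (B.2) yield
$$b\ge\int_{q/59}^{q/26}\Big(\frac v{v+s}\Big)^2\|u_s\|^2\,ds.\tag{B.3}$$

For $s\le q/26$, we have $s(12\beta^2/q+2/q)\le1$. We can therefore write $(N',N'')$ as $(-\beta N,N)$ plus independent Gaussian noise. Then $(\tilde X,\tilde W)$ is a noisy function of $(A,W+N)$, and
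$$\mathbb E[N/s\,|\,N',N'']=(2N''-12\beta N')/q .$$
Consequently $\mathbb E[u_s|\tilde X,\tilde W]=u-\beta u'$. Jensen's inequality and (B.3) give $q\|u-\beta_\pm u'\|^2\lesssim b_\pm$.

Since $\beta_-<0<\beta_+$, the vector $u$ is a convex combination of $u-\beta_+u'$ and $u-\beta_-u'$. Thus $q\|u\|^2\lesssim b_++b_-$, and (B.1) finishes the proof. ∎

## Appendix C: Proof of Lemma 7

It suffices to argue for each value of $U$ and then average. We use two published results. The Poincaré constant $C_P$ of $Y$ is the least constant for which $\operatorname{Var}f(Y)\le C_P\,\mathbb E|\nabla f(Y)|^2$ holds for all smooth $f$.

- For every square-integrable $f$, we have $\operatorname{Var}\mathbb E[f(Y)|Y+N_s]\le\frac{C_P}{C_P+s}\operatorname{Var}f(Y)$ [24].
- A centered law with $C_P\le1/\lambda$ satisfies the standard Gaussian logarithmic Sobolev inequality with its constant multiplied by $(1-\lambda+\lambda\log\lambda)/(1-\lambda)^2$ [25, Theorem 1]. For $\lambda=1/8$, this factor is below $0.81$.

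*Step 1: concavity.* Let $y=1/x$, and let $\mathcal J$ be the normalized Fisher information of $X^{(y)}=X+N_{y-\kappa}$. Then $F'(x)=y-y^2\mathcal J$. The standard inequality $d\mathcal J/dy\le-\mathcal J^2$ gives
$$\frac d{dy}(y-y^2\mathcal J)\ge(1-y\mathcal J)^2\ge0 .$$
Thus $F$ is concave in $x$.

*Step 2: decomposition.* Assume for now that $X$ takes finitely many values. We have
$$\Delta=(1+\gamma)F\big(\tfrac1{2t}\big)-\gamma F\big(\tfrac1t\big),\qquad \gamma=1-\frac{2t}{\kappa+q}\in(0,1).$$
Write the law of $X$ as a finite mixture, with label $\Theta$, that minimizes the average of $\Delta-F(1/(18t))$. A minimizer exists because this functional is continuous on a simplex. Put $Y=X^{(18t)}$, and let $\bar\Delta$ be the average of $\Delta$ over the components. Comparison with the trivial mixture gives
$$\bar\Delta+I(\Theta;Y)\le\Delta.\tag{C.1}$$

*Step 3: a Poincaré inequality for each component.* Fix a component. For a centered function $f$ of $X$, let $e_y(f)$ be the minimum mean-square error of $f(X)$ given $X^{(y)}$. Splitting the component into two equally likely parts with relative densities $1\pm\epsilon f$ cannot lower the objective. The terms of order $\epsilon^2$ give
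$$e_{18t}(f)\le(1+\gamma)e_{2t}(f)-\gamma e_t(f)\le2e_{2t}(f).\tag{C.2}$$

Let $C_P$ be the Poincaré constant of $X^{(2t)}$. If the component is a point mass, then $C_P\le2t$. Otherwise put $\zeta=\min_fe_{2t}(f)/\operatorname{Var}f$, which lies in $(0,1]$. For a smooth function $\psi$ of $X^{(2t)}$, take $f=\mathbb E[\psi|X]$. Then
$$\zeta\operatorname{Var}f\le e_{2t}(f)\le\mathbb E\operatorname{Var}(\psi|X)\le2t\,\mathbb E|\nabla\psi|^2 .$$
Since $\operatorname{Var}\psi=\operatorname{Var}f+\mathbb E\operatorname{Var}(\psi|X)$, this gives $C_P\le4t/\zeta$. Apply the first cited result and (C.2) to a function attaining $\zeta$:
$$\frac{16t}{C_P+16t}\le2\zeta\le\frac{8t}{C_P}.$$
Hence $C_P\le16t$.

*Step 4: each component is nearly Gaussian.* Within a component, put $V_X=\|X-\mathbb EX\|^2$ and
$$\Omega(x)=D_{1/x}(X^{(1/x)}-\mathbb EX)=x(V_X-\kappa)-F(x).$$
This function is convex. By de Bruijn's identity, the logarithmic Sobolev inequality reads $\Omega(x)\le x\Omega'(x)$. At $x=1/(2t)$, Step 3 and the second cited result improve it to $\Omega(x)\le0.81x\Omega'(x)$. With $x^*=1/(\kappa+q)\le x/160$, convexity gives
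$$\Delta-x^*(V_X-\kappa)\ge(x-x^*)\Omega'(x)-\Omega(x)\ge\Omega(x)/5 .$$
Put $\hat C=\mathbb E[X|\Theta]$ and $\rho=D_{2t}(X^{(2t)}-\hat C|\Theta)$. Averaging gives
$$\bar\Delta\ge\frac{\|X-\hat C\|^2-\kappa}{\kappa+q}+\frac\rho5.\tag{C.3}$$

By Talagrand's inequality, $\mathcal W_{18t}(Y-\hat C|\Theta)\le2t\rho$. Let $Z$ be any variable generated from $\Theta$. Apply Lemma 4(i) with $s=22t$ to the law of $\hat C+N_{18t}$ given $Z$, the law of $Y$ given $Z$, and the law of $Y$. This yields
$$I(Z;\hat C+N_{40t})\le I(Z;Y)+\rho/10.\tag{C.4}$$

*Step 5: the center.* Let $V=\hat C+N_{40t}$, and draw $C$ from the posterior of $\hat C$ given $V$. Put
$$m=\frac\rho{10}+\frac{\|C-\hat C\|^2}{320t}.$$
Lemma 4(ii) and (C.4) with $Z=\Theta$ give
$$I(C;X)+\frac{\|C-\hat C\|^2}{160t}\le I(\Theta;Y)+\frac\rho{10}.$$
Also $\|X-C\|^2=\|X-\hat C\|^2+\|C-\hat C\|^2$. Together with (C.1) and (C.3), this proves (a) with $\varepsilon=0$.

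The left side of (b) is at most $4t\rho+2\|C-\hat C\|^2\le640tm$.

For (c), let $V'$ be a copy of $V$ with independent noise. By (C.4) with $Z=V$,
$$I(C;X|Y)\le I(V;\Theta)-I(V;Y)\le I(V;\hat C|V')+\frac\rho{10}\le\frac{\|C-\hat C\|^2}{80t}+\frac\rho{10}\le4m .$$
Furthermore,
$$I(C;Y)-I(C;X')\le I(X;Y|X')\le\|X-X'\|^2/(17t).$$
Adding these two bounds proves (c).

*Step 6: general inputs.* Apply the construction to a finite quantization $X_0$ of $X$, and add $\|X-X_0\|^2/t$ to $m$. This preserves (b) and (c). Entropies of Gaussian-smoothed laws are continuous in $W_2$ [26], and (a) keeps $\|X_0-C\|$ bounded. Hence (a) holds for $X$ with an error that vanishes as $\|X-X_0\|\to0$. ∎

## Appendix D: Proof of Proposition 1

Take $c_0$ small enough for the preceding lemmas to apply. Put $D_Y=D_{p+\nu_1}(Y_1)$. We have $\lambda_\pm\ge1/10$ and $\iota\le1$. For $0\le\kappa\le t$,
$$\Big|\sum_\pm\frac{\lambda_\pm\beta_\pm}{\kappa+q_\pm}\Big|\lesssim\frac\iota q,\qquad \Big|\frac1{\kappa+q_\pm}-\frac1{\kappa+q}\Big|\lesssim\frac\iota q,\tag{D.1}$$
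because both expressions are Lipschitz in $(\tau_+,\tau_-)$ and vanish at $(1,1)$.

*Step 1: the legitimate users.* For $k<K$, let $F_k$ and $\Delta_k$ be as in Lemma 7 with $(U,\kappa)=(U_k,\kappa_k)$. Put $\Delta_K=I(X;Y_K|U_K)$, and write
$$x_k=\frac1{\kappa_k+\nu_k},\qquad x_k'=\frac1{\kappa_k+\nu_{k+1}},\qquad x_k^*=\frac1{\kappa_k+q}.$$
Regrouping entropies gives
$$\sum_k\mu_k\big[I(M_k;Y_k|U_{k-1})-T_k\big]=-D_Y-\sum_{k<K}\big[\mu_kF_k(x_k)-\mu_{k+1}F_k(x_k')\big]-w_K\Delta_K+o(1).$$

The weights satisfy $\mu_k(x_k-x_k^*)=\mu_{k+1}(x_k'-x_k^*)$. Each bracket on the right is therefore $w_k$ times the value at $x_k^*$ of the secant of $F_k$ through $x_k$ and $x_k'$. Since $x_k^*<1/(2t)<1/t\le x_k<x_k'$, concavity shows that this value is at least $\Delta_k$. Thus
$$\sum_k\mu_kI(M_k;Y_k|U_{k-1})\le\sum_k\mu_kT_k-D_Y-\sum_kw_k\Delta_k+o(1).\tag{D.2}$$

*Step 2: leakage of the last layer.* Draw $X'$ from the posterior of $X$ given $(X+N_t,U_K)$. Put $\Xi=(X',U_K)$ and $\xi=\|X-X'\|^2/t$. Since $t\ge\nu_K$, Lemma 4(ii) gives
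$$I(U_K;A_\pm)\ge I(\Xi;A_\pm)-I(X';X|U_K)\ge I(\Xi;A_\pm)-\Delta_K+\xi/4 .$$
Apply Lemma 5 with $C=X'$, $V=X$, $p'=p$, $q'=q_\pm$ and $\eta=1/60$. It yields
$$I(\Xi;A_\pm)\ge L_K(q_\pm)-\frac{2\beta_\pm\langle X-X',W\rangle}{q_\pm}+a_\pm+b_\pm-d_\pm-O(\theta\xi)-o(1).$$
By (D.1), the weighted average of the inner-product terms has magnitude $O(\iota\sqrt{\theta\xi})$. This is at most $\xi/16+O(\theta\iota^2)$.

Since $X'$ has the law of $X$, Lemmas 4(iii) and 6 give the two bounds
$$d_\pm\le D_Y+(1+O(\theta))a_\pm,\qquad d_\pm\le D_Y+O(b_++b_-).$$
Take a convex combination, giving the second bound a small absolute weight so that its $b$-terms are at most $\sum_\pm\lambda_\pm b_\pm$. For small $\theta$, the resulting coefficient of $a_\pm$ is bounded away from one, from below. Hence, with $a=a_++a_-$ and an absolute constant $c\in(0,1/2]$,
$$\sum_\pm\lambda_\pm I(U_K;A_\pm)\ge\sum_\pm\lambda_\pm L_K(q_\pm)-\Delta_K-D_Y+c(a+\xi)-O(\theta\iota^2)-o(1).\tag{D.3}$$

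*Step 3: the other layers see nearly Gaussian interference.* Fix $k<K$ and write $\kappa=\kappa_k$. Take $C$ and $m=m_k$ from Lemma 7 with $\varepsilon=1/n$. Put $G=G_k=m+a+\xi$.

Since $C$ is generated from $(X,U_k)$, Lemma 7(c) gives
$$D_{\eta q_\pm}(J_\pm-X'|\Xi,C)=a_\pm+I(C;J_\pm|\Xi)\le a+I(C;X|U_k,X')\lesssim G .$$
Let $s=\eta(1-\eta)q_\pm$. Talagrand's inequality, Lemma 7(b) and $\|X-X'\|^2=t\xi$ now give
$$\mathcal W_{\eta q_\pm}(\eta\beta_\pm W+N_s|\Xi,C)\lesssim qG,\qquad \mathcal W_{2t}(X'-C+N_{2t-\kappa}|C)\lesssim tG.\tag{D.4}$$
The second vector is a function of $(\Xi,C)$ and its own noise. The Gaussian vectors in the two couplings can therefore be chosen independent of each other and of $C$.

Put $\eta'=\eta/4$ and $q'=\kappa+q_\pm$. Add one quarter of the first vector in (D.4), $\eta'$ times the second, and $\eta'(X-X')$. With $s_1=s/16+\eta'^2(2t-\kappa)$, we obtain
$$\mathcal W_{s_1+\eta'^2q'}\big(\eta'(A_\pm-C)+N_{s_1}\,\big|\,C\big)\lesssim qG .$$
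Let $J_\pm'=C+\eta'(A_\pm-C)+N_{\eta'(1-\eta')q'}$. Its noise variance exceeds $s_1$ by at least an absolute multiple of $q$. Lemma 4(i) therefore gives
$$a_\pm':=D_{\eta'q'}(J_\pm'-C|C)\lesssim G.\tag{D.5}$$

*Step 4: leakage of the other layers.* By Lemma 7(b), the laws of $C+N_{2t}$ and $X+N_{2t-\kappa}$ are at squared distance $O(tm)$. Also $2t-\kappa\ge\nu_1$. For a sufficiently large absolute multiple $\sigma$ of $t$, Lemma 4(i) thus gives
$$D_{p-\kappa+\sigma}(C+N_\sigma)\le D_Y+m/2 .$$
Lemma 4(iii) and (D.5) imply
$$d_\pm':=D_{p-\kappa+\eta'q'}(J_\pm')\le D_Y+m/2+a_\pm'+O(\theta G).$$

Use $I(U_k;A_\pm)\ge I(C;A_\pm)-I(C;X|U_k)$. Bound the first term by Lemma 5 with $\Xi=V=C$ and parameters $(p-\kappa,q',\eta')$. Bound the second by Lemma 7(a). The result is
$$\begin{aligned}I(U_k;A_\pm)\ge{}&L_k(q_\pm)-\Delta_k-D_Y+\frac m2-O(\theta G)-o(1)\\&+(\|X-C\|^2-\kappa)\Big(\frac1{\kappa+q}-\frac1{\kappa+q_\pm}\Big)-\frac{2\beta_\pm\langle X-C,W\rangle}{\kappa+q_\pm}.\end{aligned}\tag{D.6}$$

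It remains to bound the second line. Lemma 7(b) gives
$$\big|\|X-C\|^2-\kappa\big|\lesssim t(\sqrt m+m),\qquad \|X'-C\|^2\lesssim t(1+G).$$
Let $\bar W=\mathbb E[W|\Xi,C]$. By (D.4) and Jensen's inequality, $\|\bar W\|^2\lesssim q\min(1,G)$. Consequently,
$$|\langle X-C,W\rangle|\le|\langle X-X',W\rangle|+|\langle X'-C,\bar W\rangle|\lesssim\sqrt{tqG}.$$
Averaging (D.6) and applying (D.1) yields
$$\sum_\pm\lambda_\pm I(U_k;A_\pm)\ge\sum_\pm\lambda_\pm L_k(q_\pm)-\Delta_k-D_Y+\frac{m_k}2-O\big(\theta G_k+\iota\sqrt{\theta G_k}\big)-o(1).\tag{D.7}$$

*Step 5: summation.* Add (D.3) and (D.7) with weights $w_k$, and put $\bar G=\sum_{k<K}w_kG_k$. Since $w_K=\mu_K$, the positive remainders satisfy
$$\frac12\sum_{k<K}w_km_k+c\mu_K(a+\xi)\ge c\mu_K\bar G .$$
By the Cauchy–Schwarz inequality, the error terms total
$$O\big(\theta\bar G+\iota\sqrt{\theta\bar G}+\theta\iota^2\big).$$
When $\theta\le c_0\mu_K$ and $c_0$ is small enough, this is at most $c\mu_K\bar G+c_1\theta\iota^2/\mu_K$. Subtract the resulting inequality from (D.2). The terms $D_Y$ and $\Delta_k$ cancel, leaving (8). ∎
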